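\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\UU}{\mathscr U}
\newcommand{\Act}{\mathscr A}
\newcommand{\W}{\mathcal W}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\Leb}{\mathscr L^d}
\newcommand{\Mob}{\mathsf m}
\newcommand{\mass}{\mathfrak m}
\newcommand{\sfS}{\mathsf S}
\newcommand{\nn}{\boldsymbol n}
\newcommand{\ww}{\boldsymbol w}
\newcommand{\ZZ}{\boldsymbol Z}
\newcommand{\nnu}{\boldsymbol\nu}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
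\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\d}{\mathrm d}

\begin{document}

\title{A resolvent proof of generalized displacement convexity\\ for nonlinear mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carrillo, Lisini, Savar\'e and Slep\v cev proved that an internal energy
satisfying a generalized McCann condition generates a contracting gradient flow
for the transport distance with concave mobility, and is geodesically convex. We
give a simpler proof of both results under the same hypotheses. We show that one
implicit Euler step for the diffusion equation already satisfies the evolution
variational inequality, with no error term. The argument uses no parabolic
regularity theory and does not smooth the mobility. It also gives convexity
along every geodesic, including those through singular measures.
\end{abstract}

\section{Introduction}

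\paragraph{Displacement convexity and nonlinear mobilities.}
McCann \cite{McCann} found the condition on $U$ that makes the internal energy
$\UU(\rho)=\int U(\rho)\,\d x$ convex along Wasserstein geodesics, and Otto
\cite{Otto} recognized nonlinear diffusion as the gradient flow of $\UU$.
Dolbeault, Nazaret and Savar\'e \cite{DNS} inserted a concave \emph{mobility}
$\Mob$ in the Benamou--Brenier formula \cite{BB} and obtained the distances
\[
\W_\Omega^2(\rho_0,\rho_1)=\inf\Big\{\int_0^1\!\!\int_\Omega
\frac{|\ww_s|^2}{\Mob(\rho_s)}\,\d x\,\d s:\ \de_s\rho+\nabla\cdot\ww=0,\quad
\ww\cdot\nn=0\text{ on }\de\Omega\Big\}.
\]
Mobilities defined on a bounded interval, such as $r(1-r)$, are treated in
\cite{LM}. The formal gradient flow of $\UU$ for $\W_\Omega$ is
\begin{equation}\label{eq:pde}
\de_t\rho=\Delta P(\rho)\ \text{ in }\Omega,\qquad
\nabla P(\rho)\cdot\nn=0\ \text{ on }\de\Omega,\qquad P'=\Mob U''.
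\end{equation}
Carrillo, Lisini, Savar\'e and Slep\v cev \cite{CLSS} introduced the condition
\begin{equation}\label{eq:gmc}
H'=P'\Mob',\qquad H\ge0,\qquad P'\Mob\ge(1-1/d)H.
\end{equation}
They proved that under \eqref{eq:gmc}, in a bounded convex $\Omega\subset\R^d$,
the semigroup $S_t$ of \eqref{eq:pde} satisfies the \emph{evolution variational
inequality} of \cite{AGS}, in the integrated form
\begin{equation}\label{eq:evi}
\tfrac12\W_\Omega^2(S_t\mu,\eta)+t\,\UU(S_t\mu)\le
\tfrac12\W_\Omega^2(\mu,\eta)+t\,\UU(\eta),
\end{equation}
and that $\UU$ is geodesically convex. These are the two results we prove here.

\paragraph{The Eulerian approach.}
The proof in \cite{CLSS} follows the method of Otto and Westdickenberg \cite{OW}
and of Daneri and Savar\'e \cite{DS}: a curve $\rho_s$ is deformed into
$S_{st}\rho_s$, and its action is differentiated in $t$. This calls for classical
solutions of a quasilinear parabolic problem, smooth up to the boundary and in
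the parameter $s$. The domain, the curve (in space and in time), $P$ and $\Mob$
are therefore all smoothed. Three successive limits, which rely on the stability
of the semigroup with respect to $P$ and $\Omega$, remove the smoothing.
Convexity then comes from an estimate along almost geodesics and a diagonal
extraction.

The same method was later developed for systems \cite{LiMi,ZM} and, in a dual
form, for metric measure spaces \cite{AMS}. Variational inequalities in nonconvex
domains are studied in \cite{Murai}, under further conditions on $\Mob$. Shorter
arguments are known in special cases: by convolution for the heat equation in
$\R^d$ \cite{DNS}, and for the contraction property when $\Mob(r)=r$ \cite{BC}.
We know of no proof of the general theorem other than that of \cite{CLSS}.

\paragraph{The resolvent in place of the flow.}
We deform curves by the \emph{resolvent} $\rho=J_\tau f$ of nonlinear semigroup
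theory \cite{Brezis,CL}, defined by
\begin{equation}\label{eq:res}
\rho-\tau\Delta P(\rho)=f\ \text{ in }\Omega,\qquad
\nabla P(\rho)\cdot\nn=0\ \text{ on }\de\Omega.
\end{equation}
Our main observation is that $J_\tau$ obeys \eqref{eq:evi} exactly, with $t=\tau$.
This simplifies the proof in three ways.
\begin{itemize}
\item[-] The action is never differentiated. The unknown $P(\rho)$ has a bounded
Laplacian, and the regularity theory of the Neumann Laplacian is all we need.
Neither $\Mob$ nor the dependence on $s$ has to be smoothed.
\item[-] We still approximate $\Omega$, $U$ and the measures, but along a single
sequence. One elementary $H^{-1}$ estimate removes these approximations together
with the time step, so no stability theorem for \eqref{eq:pde} is invoked.
\item[-] Convexity is checked at each point of a given geodesic, and no new
geodesic has to be constructed.
\end{itemize}
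We keep from \cite{DS} the idea of a deformation whose size is affine in $s$, and
the computation that leads from \eqref{eq:evi} to convexity. We keep from
\cite{OW,CLSS} the auxiliary Neumann problem for the velocity and the use of
Bochner's formula. For $\Mob(r)=r$, Han and Zhu \cite{HZ} recently proved that
McCann's condition makes the minimizing movement step nonexpansive. That step is
a different map from $J_\tau$, and their proof uses optimal transport maps.

\paragraph{Plan of the paper.}
Section \ref{sec:heur} explains the mechanism. Section \ref{sec:prelim} lists the
background we use and states the theorems. The main estimate is proved in Section
\ref{sec:action}, and the theorems are deduced in Section \ref{sec:proofs}.

\section{Heuristics}\label{sec:heur}
This section is formal and is not used in the proofs. If $F$ is convex on a
Hilbert space and $\rho+\tau\nabla F(\rho)=f$, then
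$\frac12|\rho-\eta|^2+\tau F(\rho)\le\frac12|f-\eta|^2+\tau F(\eta)$ for every
$\eta$. For $\W_\Omega$ the obstacle is that the metric has weight $\Mob(f)$ at
the datum and weight $\Mob(\rho)$ at the solution. Concavity, used twice, compares
the two weights: by \eqref{eq:res},
\begin{equation}\label{eq:formal}
\Mob(f)\le\Mob(\rho)+\Mob'(\rho)(f-\rho)
=\Mob(\rho)-\tau\Mob'(\rho)\Delta P(\rho)
\le\Mob(\rho)-\tau\Delta H(\rho).
\end{equation}
This holds for every $\tau>0$, and its weak form makes sense for a Lipschitz
$\Mob$. When it is tested with the squared velocity of a curve, the last term
produces one of the terms of Bochner's formula. The other comes from
differentiating \eqref{eq:res} along the curve.

\section{Preliminaries and main results}\label{sec:prelim}
Throughout, $\Omega\subset\R^d$ is bounded, open and convex, and
$M\in(0,+\infty]$. The mobility $\Mob$ is continuous and concave on $[0,M)$ and
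positive on $(0,M)$, so it is Lipschitz on compact subintervals of $(0,M)$. If
$M<+\infty$, functions on $[0,M)$ are extended to $M$ by their limits.

\subsection{The distance}
Let $\MM(\Omega)$ be the set of finite nonnegative measures on $\overline\Omega$,
subject to $\mu\le M\Leb$ if $M<+\infty$. A density on $\Omega$ is identified with
the measure it defines, and $\weakto$ denotes weak$^*$ convergence. Set
$\phi(\rho,\ww)=|\ww|^2/\Mob(\rho)$ for $0\le\rho\le M$, with $0/0=0$, and
$\phi=+\infty$ otherwise. This function is convex and lower semicontinuous; let
$\phi^\infty$ be its recession function. Given Lebesgue decompositions
$\mu=\rho\Leb+\mu^\perp$ and $\nnu=\ww\Leb+\nnu^\perp$, put
\[
\Phi(\mu,\nnu)=\int_{\R^d}\phi(\rho,\ww)\,\d x+
\int_{\R^d}\phi^\infty\Big(\frac{\d\mu^\perp}{\d\lambda},
\frac{\d\nnu^\perp}{\d\lambda}\Big)\d\lambda,\qquad
\lambda=\mu^\perp+|\nnu^\perp|.
\]
The class $\CE_\Omega(\mu_0\to\mu_1)$ consists of the pairs formed by a weakly$^*$
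continuous curve $(\mu_s)_{s\in[0,1]}$ in $\MM(\Omega)$ from $\mu_0$ to $\mu_1$ and
an integrable Borel family $(\nnu_s)$ of vector measures on $\overline\Omega$, such
that $\de_s\mu+\nabla\cdot\nnu=0$ in $\mathscr D'((0,1)\times\R^d)$. The action and
the distance are
\[
\Act(\mu,\nnu)=\int_0^1\Phi(\mu_s,\nnu_s)\,\d s,\qquad
\W_\Omega^2(\mu_0,\mu_1)=\inf_{\CE_\Omega(\mu_0\to\mu_1)}\Act.
\]
We use three basic facts from \cite[Sections 2 and 5]{DNS} and, for $M<+\infty$,
from \cite{LM}.
\begin{itemize}
\item[(W1)] $\W_\Omega$ is a distance with values in $[0,+\infty]$. Two measures at
finite distance have the same mass, and the infimum is then attained by a
\emph{geodesic}, that is, a curve with
$\W_\Omega(\mu_r,\mu_s)=|r-s|\,\W_\Omega(\mu_0,\mu_1)<+\infty$ for all $r,s\in[0,1]$.
\item[(W2)] $\Phi$ is convex, and $\Phi(k*\mu,k*\nnu)\le\Phi(\mu,\nnu)$ for every
mollifier $k$.
\item[(W3)] If $\Omega\subset\Omega_n\subset\Omega+B_{\eps_n}$ with $\Omega_n$ open
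and convex and $\eps_n\to0$, and if $\MM(\Omega_n)\ni\mu_i^n\weakto\mu_i$, then
$\W_\Omega(\mu_0,\mu_1)\le\liminf_n\W_{\Omega_n}(\mu_0^n,\mu_1^n)$.
\end{itemize}

\subsection{The energy and the diffusion equation}
As in \cite{CLSS}, $U\in W^{2,1}_{\rm loc}(0,M)$ is convex,
$\Mob U''\in L^1_{\rm loc}([0,M))$, and $P(r)=\int_0^r\Mob U''$. Since $r/\Mob(r)$
is bounded near $0$, $rU''(r)$ is integrable there and $U(0+)$ is finite. We
subtract a constant so that $U(0)=0$, and set
\[
\UU(\mu)=\int_{\R^d}U(\rho)\,\d x+U'(+\infty)\,\mu^\perp(\R^d),
\]
the last term being absent when $\mu^\perp=0$. This functional is convex, and it
is weakly$^*$ lower semicontinuous on measures supported in a fixed compact set
\cite[Theorem 2.34]{AFP}. By Jensen's inequality it is not increased by
mollification. Since $U$ has an affine minorant, $\UU$ is bounded below on the
measures of $\MM(\Omega)$ with a given mass.

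\begin{definition}
$U$ satisfies the \emph{generalized McCann condition} $GMC(\Mob,d)$ if on each
compact interval $I\subset(0,M)$ there is an absolutely continuous $H$ for which
\eqref{eq:gmc} holds a.e.
\end{definition}
The condition in \cite{CLSS}, which is stated with one primitive $H$ on $(0,M)$,
implies this one. (For $d=1$, add a constant to make $H\ge0$ on $I$.)

We recall how solutions of \eqref{eq:pde} are defined; see \cite{Vaz}. If $g$ takes
values in a compact interval $I\subset(0,M)$, there is a unique
$\rho\in C([0,\infty);L^1(\Omega))$ with values in $I$ such that $\rho(0)=g$,
$P(\rho)\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, and
\begin{equation}\label{eq:weak}
\frac{\d}{\d t}\int_\Omega\rho\varphi=-\int_\Omega\nabla P(\rho)\cdot\nabla\varphi
\qquad\forall\,\varphi\in H^1(\Omega).
\end{equation}
The maps $S_tg=\rho(t)$ extend by continuity to a strongly continuous semigroup of
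$L^1$ contractions on all the densities in $\MM(\Omega)$. Its trajectories are the
\emph{limit $L^1$-solutions}.

\subsection{Main results}
Let $D\subset\MM(\Omega)$ be a set on which $\W_\Omega$ and $\UU$ are finite. A
\emph{metric contraction gradient flow} of $\UU$ in $(D,\W_\Omega)$ is a semigroup
of continuous maps $\sfS_t:D\to D$, with
$\lim_{t\downarrow0}\sfS_t\mu=\sfS_0\mu=\mu$, which satisfies \eqref{eq:evi} for
all $\mu,\eta\in D$ and $t>0$.

\begin{theorem}[Gradient flow]\label{th:main}
Assume $GMC(\Mob,d)$. Then \eqref{eq:evi} holds for all $t>0$ and all
$\mu,\eta\in\MM(\Omega)$ with $\mu\ll\Leb$. For every $\sigma\in\MM(\Omega)$ of
finite energy, the semigroup $S$ of limit $L^1$-solutions is the unique metric
contraction gradient flow of $\UU$ in
\[
D=\big\{\mu\in\MM(\Omega):\ \mu\ll\Leb,\ \W_\Omega(\mu,\sigma)<+\infty,\
\UU(\mu)<+\infty\big\},
\]
and $\W_\Omega(S_t\mu,S_t\eta)\le\W_\Omega(\mu,\eta)$ for $\mu,\eta\in D$.
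\end{theorem}

\begin{theorem}[Convexity]\label{th:conv}
Assume $GMC(\Mob,d)$, and let $\mu_0,\mu_1\in\MM(\Omega)$ have finite energy and
finite distance. Then they are joined by a geodesic, and every geodesic $(\mu_s)$
joining them satisfies
\[
\UU(\mu_s)\le(1-s)\UU(\mu_0)+s\,\UU(\mu_1)\qquad\forall\,s\in[0,1].
\]
\end{theorem}

\begin{remark}
The convexity theorem of \cite{CLSS} gives this inequality along \emph{some}
geodesic. Its values are written there as measures on $\Omega$, but they are
constructed as weak$^*$ limits on $\overline\Omega$, and we read the statement in
that sense. Neither proof addresses whether a singular part can charge
$\de\Omega$. If $M<+\infty$ or $U$ is superlinear, there is no singular part.
\end{remark}

\section{Action inequalities for the resolvent}\label{sec:action}
In this section we fix a compact interval $I\subset(0,M)$ and assume that
\begin{equation}\label{eq:regular}
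\Omega\text{ is smooth},\qquad U\in C^2(I),\qquad P'=\Mob U''>0\text{ on }I,\qquad
\eqref{eq:gmc}\text{ holds on }I.
\end{equation}
We denote by $X$ the set of measurable functions $\Omega\to I$, and
$\UU(f)=\int_\Omega U(f)$ for $f\in X$. Integrals without a domain are over
$\Omega$.

We need the following regularity result \cite[Chapter 2]{Grisvard}. If
$u\in H^1(\Omega)$ solves the weak Neumann problem for $-\Delta u=g$, with
$g\in L^q(\Omega)$ and $2\le q<\infty$, then $u\in W^{2,q}(\Omega)$,
$\nabla u\cdot\nn=0$ on $\de\Omega$, and $\|\nabla u\|_{W^{1,q}}\le C\|g\|_{L^q}$.
If $g$ is smooth on $\overline\Omega$, so is $u$.

The next two lemmas are classical. The first contains the weak form of
\eqref{eq:formal}, a variant of Kato's inequality \cite{Kato}.

\begin{lemma}\label{le:res}
For $f\in X$ and $\tau>0$ there is a unique $\rho=J_\tau f\in X$ such that
$p=P(\rho)\in H^1(\Omega)$ and
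\begin{equation}\label{eq:resweak}
\int\rho\varphi+\tau\int\nabla p\cdot\nabla\varphi=\int f\varphi
\qquad\forall\,\varphi\in H^1(\Omega).
\end{equation}
The map $J_\tau$ preserves mass and is an $L^1$ contraction. Moreover
$\rho\in C^1(\overline\Omega)$, $\tau\int|\nabla p|^2\le C$ with $C$ independent of
$f$ and $\tau$, $\UU(\rho)\le\UU(f)$, and
\begin{equation}\label{eq:kato}
\int\Mob(f)\varphi\le\int\Mob(\rho)\varphi+\tau\int\nabla H(\rho)\cdot\nabla\varphi
\qquad\text{for }0\le\varphi\in W^{1,1}(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Extend $P$ to an increasing $C^1$ diffeomorphism of $\R$, affine outside $I$, and
let $B'=P^{-1}$. Minimizing $\int(\frac\tau2|\nabla p|^2+B(p)-fp)$ over
$H^1(\Omega)$ gives a solution of \eqref{eq:resweak}. Subtract the equations for
two data, test with $\min\{1,(p-\tilde p)^+/\eps\}$ and let $\eps\downarrow0$ to get
$\int(\rho-\tilde\rho)^+\le\int(f-\tilde f)^+$. This gives uniqueness and
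contraction. It also gives $\rho\in X$, because constants are fixed points. The
tests $\varphi=1$ and $\varphi=p$ give conservation of mass and the gradient bound.
Since $\Delta p$ is bounded, $p$ and $\rho$ belong to $C^1(\overline\Omega)$, and
\eqref{eq:resweak} extends to $\varphi\in W^{1,1}(\Omega)$.

Let $F$ be smooth and concave, and let $\varphi\ge0$. Test \eqref{eq:resweak} with
$F'(\rho)\varphi$ and discard the term $F''(\rho)P'(\rho)|\nabla\rho|^2\varphi\le0$:
\[
\int\big(F(f)-F(\rho)\big)\varphi\le\int(f-\rho)F'(\rho)\varphi
\le\tau\int F'(\rho)\nabla p\cdot\nabla\varphi.
\]
By mollification, the inequality between the outer terms holds for every concave
Lipschitz $F$ on $I$. Indeed, the derivatives converge boundedly outside a
countable set, and $\nabla p=0$ a.e.\ on each level set of $\rho$. The choice
$F=\Mob$ gives \eqref{eq:kato}, and $F=-U$, $\varphi=1$ gives $\UU(\rho)\le\UU(f)$.
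\end{proof}

\begin{lemma}[Bochner inequality]\label{le:bochner}
If $h\ge0$ is Lipschitz and $\zeta\in H^2(\Omega)$ satisfies
$\nabla\zeta\cdot\nn=0$ on $\de\Omega$, then
\[
\int\nabla h\cdot\big(\Delta\zeta\,\nabla\zeta-D^2\zeta\,\nabla\zeta\big)
\ge-(1-1/d)\int h\,(\Delta\zeta)^2.
\]
\end{lemma}
\begin{proof}
We may assume $\zeta\in C^\infty(\overline\Omega)$: approximate $\Delta\zeta$ in
$L^2$ by smooth functions of zero mean and solve the Neumann problem. The field
$\ZZ=\Delta\zeta\,\nabla\zeta-D^2\zeta\,\nabla\zeta$ satisfies
\[
\nabla\cdot\ZZ=(\Delta\zeta)^2-|D^2\zeta|^2\le(1-1/d)(\Delta\zeta)^2.
\]
Differentiating $\nabla\zeta\cdot\nn=0$ in the tangential direction $\nabla\zeta$
gives $\ZZ\cdot\nn=\nabla\zeta\cdot D\nn\,\nabla\zeta$ on $\de\Omega$, which is
nonnegative because $\Omega$ is convex. Now integrate by parts.
\end{proof}

We come to the main estimate. Call $(f,\ww)\in\CE_\Omega(f_0\to f_1)$ an
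\emph{$X$-curve} if its action is finite and $f_s\in X$ for every $s$. Then
$\ww\in L^2((0,1)\times\Omega;\R^d)$, and
$\frac{\d}{\d s}\int f_s\varphi=\int\ww_s\cdot\nabla\varphi$ for all
$\varphi\in H^1(\Omega)$.

\begin{proposition}\label{pr:key}
Let $(f,\ww)$ be an $X$-curve and let $\tau_0,\tau_1>0$. Set
$\tau_s=(1-s)\tau_0+s\tau_1$ and $\rho_s=J_{\tau_s}f_s$. There is a field
$\tilde\ww$ such that $(\rho,\tilde\ww)$ is an $X$-curve and
\begin{equation}\label{eq:key}
\tfrac12\Act(\rho,\tilde\ww)+(\tau_1-\tau_0)\big(\UU(\rho_1)-\UU(\rho_0)\big)
\le\tfrac12\Act(f,\ww).
\end{equation}
\end{proposition}
\begin{proof}
Put $p_s=P(\rho_s)$ and $\kappa=\tau_1-\tau_0$. For $r<s$ and
$\varphi\in H^1(\Omega)$, \eqref{eq:resweak} gives
\[
\int(\rho_s-\rho_r)\varphi+\tau_s\int\nabla(p_s-p_r)\cdot\nabla\varphi
=\int_r^s\!\!\int(\ww_z-\kappa\nabla p_r)\cdot\nabla\varphi\;\d z.
\]
Take $\varphi=p_s-p_r$. Since $P$ is increasing and Lipschitz, and $\tau_s$ stays
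away from $0$, we get $\|p_s-p_r\|_{H^1}\le C\int_r^s(1+\|\ww_z\|_{L^2})\,\d z$.
Hence $p\in H^1(0,1;H^1(\Omega))$, $\rho\in H^1(0,1;L^2(\Omega))$, and for a.e.\ $s$
\begin{equation}\label{eq:diff}
\int\de_s\rho\,\varphi+\kappa\int\nabla p\cdot\nabla\varphi
+\tau_s\int\nabla\de_sp\cdot\nabla\varphi=\int\ww\cdot\nabla\varphi
\qquad\forall\,\varphi\in H^1(\Omega).
\end{equation}

Fix such an $s$. The functions $a=\Mob(\rho)$ and $h=H(\rho)$ are Lipschitz, with
$a\ge\min_I\Mob>0$ and $\nabla h=P'(\rho)\nabla a$. As $\int\de_s\rho=0$, there is a
unique $\zeta\in H^1(\Omega)$ of zero mean with
\begin{equation}\label{eq:zeta}
\int a\nabla\zeta\cdot\nabla\varphi=\int\de_s\rho\,\varphi
\qquad\forall\,\varphi\in H^1(\Omega).
\end{equation}
It depends continuously on $(a,\de_s\rho)$, hence measurably on $s$, and
$\tilde\ww=a\nabla\zeta$ makes $(\rho,\tilde\ww)$ an $X$-curve. Replacing $\varphi$
by $\varphi/a$, we see that $\zeta$ solves the Neumann problem for
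$-\Delta\zeta=(\de_s\rho+\nabla a\cdot\nabla\zeta)/a\in L^2(\Omega)$. Thus
$\zeta\in H^2(\Omega)$, $\nabla\zeta\cdot\nn=0$, and
\[
-\de_sp=-P'(\rho)\,\de_s\rho=P'(\rho)\,a\,\Delta\zeta+\nabla h\cdot\nabla\zeta.
\]

Now choose $\varphi=\zeta$ in \eqref{eq:diff}. By \eqref{eq:zeta} and the last
identity, the three integrals on the left are
\begin{gather*}
\int\de_s\rho\,\zeta=\int a|\nabla\zeta|^2,\qquad
\int\nabla p\cdot\nabla\zeta=\int a\nabla U'(\rho)\cdot\nabla\zeta
=\frac{\d}{\d s}\UU(\rho_s),\\
\int\nabla\de_sp\cdot\nabla\zeta=-\int\de_sp\,\Delta\zeta
=\int P'(\rho)\,a\,(\Delta\zeta)^2+\int\Delta\zeta\,\nabla h\cdot\nabla\zeta.
\end{gather*}
On the right we use Young's inequality with weight $\Mob(f)$, and then
\eqref{eq:kato} with $\varphi=\frac12|\nabla\zeta|^2$:
\[
\int\ww\cdot\nabla\zeta\le\frac12\int\frac{|\ww|^2}{\Mob(f)}
+\frac12\int a|\nabla\zeta|^2+\tau_s\int\nabla h\cdot D^2\zeta\,\nabla\zeta.
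\]
Altogether,
\begin{gather*}
\frac12\int a|\nabla\zeta|^2+\kappa\frac{\d}{\d s}\UU(\rho_s)+\tau_sQ
\le\frac12\int\frac{|\ww|^2}{\Mob(f)},\\
Q:=\int P'(\rho)\,a\,(\Delta\zeta)^2
+\int\nabla h\cdot\big(\Delta\zeta\,\nabla\zeta-D^2\zeta\,\nabla\zeta\big).
\end{gather*}
Lemma \ref{le:bochner} and \eqref{eq:gmc} give
$Q\ge\int\big(P'(\rho)a-(1-1/d)h\big)(\Delta\zeta)^2\ge0$. Integration in $s$
yields \eqref{eq:key}.
\end{proof}

\begin{corollary}\label{co:discrete}
For every $X$-curve $(f,\ww)$, every $\tau>0$ and every integer $N\ge1$,
\[
\tfrac12\W_\Omega^2(J_\tau^Nf_1,f_0)+N\tau\,\UU(J_\tau^Nf_1)
\le\tfrac12\Act(f,\ww)+N\tau\,\UU(f_0).
\]
\end{corollary}
\begin{proof}
Apply Proposition \ref{pr:key} $N$ times in succession, with
$\tau_0=\eps<\tau_1=\tau$, and add. Since resolvents do not increase $\UU$,
\[
\tfrac12\W_\Omega^2(J_\tau^Nf_1,J_\eps^Nf_0)
+N(\tau-\eps)\big(\UU(J_\tau^Nf_1)-\UU(f_0)\big)\le\tfrac12\Act(f,\ww).
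\]
By \eqref{eq:resweak} and the gradient bound,
$|\int(J_\eps^Nf_0-f_0)\varphi|\le CN\sqrt\eps\,\|\nabla\varphi\|_{L^2}$. Let
$\eps\downarrow0$ and use (W3).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We return to the setting of Section \ref{sec:prelim} and assume $GMC(\Mob,d)$.

\subsection{One approximating sequence}
Fix a mass $\mass$ and a number $c\in(0,M)$. For $n\ge2$ choose a mollifier $k_n$
supported in $B_{1/n}$ and a smooth convex open set with
$\Omega+B_{1/n}\subset\Omega_n\subset\Omega+B_{2/n}$. For $\mu\in\MM(\Omega)$ of
mass $\mass$ define
\[
R_n\mu=(1-1/n)\,k_n*\mu+c/n\qquad\text{on }\Omega_n.
\]
Then $R_n\mu\weakto\mu$, and the convergence holds in $L^1(\R^d)$ if $\mu\ll\Leb$.
For each $n$, all these functions take values in one compact interval
$I_n\subset(0,M)$. We choose the $I_n$ to contain $c$ and to increase to $(0,M)$.

\begin{lemma}\label{le:approx}
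There are functions $U_n,P_n,H_n$ satisfying \eqref{eq:regular} on $I_n$, with
$|U_n-U|\le1/n$ and $|P_n-P|\le1/n$ on $I_n$.
\end{lemma}
\begin{proof}
On $I_n$ the function $\ell=(1-1/d)H/\Mob$ is continuous and $0\le\ell\le P'$ a.e.
So $P'$ is an $L^1$ limit of continuous functions $b\ge\ell$. Given $\delta>0$,
choose such a $b$ so that $\|b-P'\|_{L^1(I_n)}\le\delta$ and
$G(r)=H(c)+\int_c^rb\,\Mob'$ satisfies $|G-H|\le\delta\Mob/d$. Set
\[
P_n'=b+\delta,\qquad U_n''=P_n'/\Mob,\qquad H_n=G+\delta\Mob,
\]
with $P_n,U_n,U_n'$ equal to $P,U,U'$ at $c$. Then $H_n'=P_n'\Mob'$, $H_n\ge H\ge0$,
and
\[
(1-1/d)H_n\le\ell\Mob+(1-1/d^2)\delta\Mob\le P_n'\Mob.
\]
The two uniform bounds hold once $\delta$ is small.
\end{proof}

Let $J_{n,\tau}$ be the resolvent associated with $\Omega_n$, $I_n$ and $P_n$.

\begin{proposition}\label{pr:limit}
Let $\mu\in\MM(\Omega)$ have mass $\mass$, let $t>0$, and let $N_n\ge1$ be integers.
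The sequence $\rho_n=(J_{n,t/N_n})^{N_n}R_n\mu$ has weak$^*$ limit points in
$\MM(\Omega)$, and each such point $\mu^t$ satisfies
\begin{equation}\label{eq:limit}
\tfrac12\W_\Omega^2(\mu^t,\eta)+t\,\UU(\mu^t)\le
\tfrac12\W_\Omega^2(\mu,\eta)+t\,\UU(\eta)\qquad\forall\,\eta\in\MM(\Omega).
\end{equation}
\end{proposition}
\begin{proof}
Limit points exist because masses and supports are bounded. We may assume that
the right side of \eqref{eq:limit} is finite. Let $(\mu_s,\nnu_s)$ be an optimal
curve from $\eta$ to $\mu$. The pair $\big(R_n\mu_s,(1-1/n)k_n*\nnu_s\big)$ solves
the continuity equation in $\Omega_n$ and has densities in $I_n$. By (W2) its
action is at most $\W_\Omega^2(\mu,\eta)$. Corollary \ref{co:discrete} and Lemma
\ref{le:approx} give
\[
\tfrac12\W_{\Omega_n}^2(\rho_n,R_n\eta)+t\,\UU(\rho_n)\le
\tfrac12\W_\Omega^2(\mu,\eta)+t\,\UU(R_n\eta)+2t|\Omega_n|/n.
\]
By convexity, $\UU(R_n\eta)\le(1-1/n)\UU(\eta)+U(c)|\Omega_n|/n$. We conclude by
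(W3) and the lower semicontinuity of $\UU$.
\end{proof}

\subsection{Generation of the flow}
We identify $\mu^t$ by the $H^{-1}$ error estimate for the implicit Euler scheme
\cite{Rulla,NSV}. The same estimate absorbs the changes in $P$ and $\Omega$.

\begin{lemma}\label{le:euler}
If $\mu\ll\Leb$, then $(J_{n,t/n})^nR_n\mu\weakto S_t\mu$.
\end{lemma}
\begin{proof}
The maps $J_{n,\tau}$ and $S_t$ are $L^1$ contractions, and $R_n\mu\to\mu$ in
$L^1$. By density it suffices to show that $(J_{n,t/n})^ng\weakto S_tg$ when $g$
takes values in a compact interval $I\subset(0,M)$ containing $c$, and is extended
by $c$ to $\Omega_n$. We take $n$ so large that $I\subset I_n$.

For $r\in[0,t]$ let $\rho(r)=S_rg$, again extended by $c$. Let
$p\in L^2(0,t;H^1(\R^d))$ be a bounded extension of $P(\rho)|_\Omega$. Put
$\tau=t/n$ and $\rho^k=(J_{n,\tau})^kg$; by comparison with constants, $\rho^k$
takes values in $I$. For $(k-1)\tau<r\le k\tau$ set
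\[
\bar\rho=\rho^k,\qquad\bar p=P_n(\rho^k),\qquad
\hat\rho=\bar\rho-(k\tau-r)\Delta\bar p,
\]
so that $\hat\rho$ is the piecewise affine interpolant of the $\rho^k$. The
difference $\rho-\hat\rho$ has zero mean on $\Omega_n$. Let $z(r)$ be the solution
of zero mean of the Neumann problem for $-\Delta z=\rho-\hat\rho$ in $\Omega_n$. By
\eqref{eq:weak}, $z\in H^1(0,t;H^1(\Omega_n))$, $z(0)=0$, and
\[
\frac12\frac{\d}{\d r}\int_{\Omega_n}|\nabla z|^2
=-\int_{\Omega_n}(p-\bar p)(\rho-\hat\rho)
+\int_{\Omega_n\setminus\Omega}\nabla p\cdot\nabla z.
\]
The first term on the right equals
\[
-\int_{\Omega_n}(p-\bar p)(\rho-\bar\rho)
+(k\tau-r)\int_{\Omega_n}\nabla(p-\bar p)\cdot\nabla\bar p
\ \le\ \frac Cn+C|\Omega_n\setminus\Omega|+\frac\tau4\int_{\R^d}|\nabla p|^2.
\]
Here we used the monotonicity of $P$ and $|P_n-P|\le1/n$ in $\Omega$, the
boundedness of $p,\bar p,\rho,\bar\rho$ outside $\Omega$, and
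$(x-y)\cdot y\le|x|^2/4$. The second term is at most
$\frac12\int_{\Omega_n}|\nabla z|^2+\frac12\int_{\Omega_n\setminus\Omega}|\nabla p|^2$.
Since $|\Omega_n\setminus\Omega|\to0$, Gronwall's lemma gives
$\|\nabla z(t)\|_{L^2(\Omega_n)}\to0$. Therefore
$\int_{\Omega_n}(\rho(t)-\rho^n)\varphi=\int_{\Omega_n}\nabla z(t)\cdot\nabla\varphi\to0$
for every $\varphi\in C^1_c(\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pr:limit} with $N_n=n$ and Lemma \ref{le:euler} give
\eqref{eq:evi}. The choice $\eta=\mu\in D$ shows that $S_t\mu\in D$ and that
$\W_\Omega^2(S_t\mu,\mu)\le Ct$, because $\UU$ is bounded below on $D$.

Contraction and uniqueness are standard consequences of \eqref{eq:evi}
\cite{AGS,DS}; here is the argument. Let $\sfS$ be any semigroup on $D$ that
satisfies \eqref{eq:evi}, and let $\mu,\eta\in D$. Using \eqref{eq:evi} first for
$S$ and then for $\sfS$,
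\begin{align*}
\tfrac12\W_\Omega^2(S_\tau\mu,\sfS_\tau\eta)
&\le\tfrac12\W_\Omega^2(\mu,\sfS_\tau\eta)
+\tau\big(\UU(\sfS_\tau\eta)-\UU(S_\tau\mu)\big)\\
&\le\tfrac12\W_\Omega^2(\mu,\eta)+\tau\big(\UU(\mu)-\UU(S_\tau\mu)\big).
\end{align*}
Iterate this $N$ times with $\tau=t/N$. The energy terms add up to
$\frac tN(\UU(\mu)-\UU(S_t\mu))$, so letting $N\to\infty$ gives
$\W_\Omega(S_t\mu,\sfS_t\eta)\le\W_\Omega(\mu,\eta)$. With $\sfS=S$ this is
contraction, and hence continuity of $S_t$. With $\eta=\mu$ it is uniqueness.
\end{proof}

\subsection{Convexity along geodesics}

\begin{lemma}\label{le:small}
For every $\mu\in\MM(\Omega)$ there are measures $\mu^t\in\MM(\Omega)$, $t>0$, which
satisfy \eqref{eq:limit} and converge weakly$^*$ to $\mu$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
If $\mu\ll\Leb$, take $\mu^t=S_t\mu$. Otherwise $M=+\infty$, and we take for $\mu^t$
a limit point of $\rho_n=J_{n,t}R_n\mu$, as in Proposition \ref{pr:limit} with
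$N_n=1$. We use the usual test functions for equations with $L^1$ data \cite{BG}.
Fix a large $K$. For $n$ so large that $K\in I_n$, set
$u=t\big(P_n(\rho_n)-P_n(K)\big)$. With integrals over $\Omega_n$ and constants
independent of $n,t,K$,
\begin{equation}\label{eq:L1}
\int\nabla u\cdot\nabla\varphi=\int(R_n\mu-\rho_n)\varphi\le C\|\varphi\|_{L^\infty}
\qquad\forall\,\varphi\in H^1(\Omega_n)\cap L^\infty(\Omega_n).
\end{equation}
Since $u^-\le t(P(K)+1)$, the test $\varphi=-u^-$ gives
$\int|\nabla u^-|^2\le Ct(P(K)+1)$.

The function $u^+$ vanishes outside $A=\{\rho_n>K\}$, and
$|A|\le C/K\le|\Omega|/2$. Put $V=\int|\nabla u^+|$ and $q=1+1/d$. The
Sobolev--Poincar\'e inequality in convex sets \cite[Lemmas 7.12 and 7.16]{GT} gives
$\|u^+\|_{L^q}\le CV$; its constant depends only on $d$, an upper bound for the
diameter of $\Omega_n$, and a lower bound for $|\Omega_n\setminus A|$. For
$\lambda>0$, the test $\varphi=-(1+u^+/\lambda)^{-1/d}$ gives
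$\int|\nabla u^+|^2(1+u^+/\lambda)^{-q}\le C\lambda$. By the Cauchy--Schwarz
inequality,
\[
V^2\le C\lambda\int_A(1+u^+/\lambda)^q\le C\lambda\big(K^{-1}+(V/\lambda)^q\big).
\]
If $V>0$, the choice $\lambda=K^{1/q}V$ yields $V\le CK^{-1/(d+1)}$. Insert the
bounds for $\nabla u^\pm$ in the identity in \eqref{eq:L1} and pass to the limit in
$n$. For $\varphi\in C^1_c(\R^d)$ we obtain
\[
\Big|\int\varphi\,\d(\mu-\mu^t)\Big|\le C\|\nabla\varphi\|_{L^\infty}
\Big(\sqrt{t(P(K)+1)}+K^{-1/(d+1)}\Big).
\]
Let $t\downarrow0$ and then $K\uparrow+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conv}]
A geodesic exists by (W1). Let $(\mu_s)$ be any geodesic, put
$L=\W_\Omega(\mu_0,\mu_1)$, fix $s\in(0,1)$, and apply Lemma \ref{le:small} to
$\mu=\mu_s$. As in \cite{DS}, we add the inequalities \eqref{eq:limit} for
$\eta=\mu_0$ and $\eta=\mu_1$, with weights $1-s$ and $s$. With
$L_i=\W_\Omega(\mu^t,\mu_i)$ this gives
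\[
\tfrac12\big((1-s)L_0^2+sL_1^2\big)+t\,\UU(\mu^t)\le
\tfrac12s(1-s)L^2+t\big((1-s)\UU(\mu_0)+s\,\UU(\mu_1)\big).
\]
Now $(1-s)L_0^2+sL_1^2\ge s(1-s)(L_0+L_1)^2\ge s(1-s)L^2$. Hence
$\UU(\mu^t)\le(1-s)\UU(\mu_0)+s\,\UU(\mu_1)$ for every $t>0$. Since
$\mu^t\weakto\mu_s$ as $t\downarrow0$, the lower semicontinuity of $\UU$ completes
the proof.
\end{proof}

\section*{Final remarks}
\begin{itemize}
\item[-] In Proposition \ref{pr:key} each hypothesis has one role. Concavity of
$\Mob$ gives \eqref{eq:kato}, convexity of $\Omega$ gives the sign of the boundary
term in Lemma \ref{le:bochner}, and the McCann condition gives $Q\ge0$.
\item[-] The comparison \eqref{eq:formal} is a scalar argument. We do not know
whether the method extends to the systems with matrix mobilities of \cite{ZM}.
\end{itemize}

\end{document}
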